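\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\theoremstyle{definition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}

\def\b{\beta}
\def\g{\gamma}
\def\G{\Gamma}
\def\la{\lambda}
\def\Om{\Omega}
\def\t{\theta}
\def\vp{\varphi}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\cA{\mathcal A}
\def\diag{\operatorname{diag}}

\title{Riccati equations and an elementary solution of an inverse problem
for the skew-self-adjoint Dirac-type system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fritzsche, Kirstein and Sakhnovich recovered explicitly the skew-self-adjoint
Dirac-type system whose Weyl function is $\phi(\la)e^{-2i\la D}R$, where $\phi$
is strictly proper and rational, $D\geq 0$ is diagonal and $R$ is unitary.
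A short proof of their theorem, including existence and uniqueness, is given.
It uses matrix differential equations and Liouville's theorem, and needs neither
integral operators nor the general theory of the inverse problem.
The proof also gives a shorter formula for the potential, which is valid without
the solvability assumption on Lyapunov equations made in the original theorem.
\end{abstract}

MSC(2020) 34A55; 34B20; 34L40; 34A05

\section{Introduction}\label{intro}

We study the skew-self-adjoint Dirac-type system
\begin{equation}\label{sys}
u'(x,\la)=\big(i\la j+jV(x)\big)u(x,\la),\qquad x\geq 0,
\end{equation}
\[
j=\begin{bmatrix}I_p&0\\0&-I_p\end{bmatrix},\qquad
V=\begin{bmatrix}0&v\\v^*&0\end{bmatrix},
\]
with a $p\times p$ potential $v$. This is the Zakharov--Shabat system associated
with the focusing nonlinear Schr\"odinger equation \cite{FT}.

The general procedure for recovering $v$ from the Weyl function is based on
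operator identities and on the inversion of a family of integral operators
$S_l$; see \cite{SaA,FKRS} and the references there. Rational Weyl functions
can be handled by a version of the B\"acklund--Darboux transformation. In that
approach one takes a minimal realization, solves an algebraic Riccati equation,
and obtains a pseudo-exponential potential \cite{GKS,FKKS}.

Fritzsche, Kirstein and Sakhnovich \cite{FKS} went beyond the rational case.
Their main theorem \cite[Theorem 4.9]{FKS} gives $v$ explicitly for
\begin{equation}\label{phi}
\vp(\la)=i\t_1^*(\la I_n-\b)^{-1}\t_2\,e^{-2i\la D}R .
\end{equation}
Here $\b$ is an $n\times n$ matrix, $\t_1$ and $\t_2$ are $n\times p$ matrices,
$D\geq0$ is diagonal and $R$ is unitary; in addition, certain Lyapunov equations
are assumed to be solvable. Their proof, the only one we know, has three stages.
Existence and uniqueness come from a general theorem on the inverse problem.
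Next, a similarity theorem for Volterra operators and a triangular factorization
of $S_l^{-1}$ give $v(l)=(S_l^{-1}k)(l)$, where $k$ is obtained from $\vp$ by a
Fourier transform. Finally, $S_l$ is shown to be semiseparable and is inverted by
the method described in \cite{GGK}.

The present proof uses none of these stages. We let $\b$ and $\t_2$ in
\eqref{phi} depend on $x$, and we shorten the delays in $D$ at unit speed. The
resulting function satisfies the Riccati equation of \eqref{sys} as soon as the
two matrices obey a pair of ordinary differential equations. That pair is solved
by matrix exponentials. We obtain the formula
\begin{equation}\label{short}
v(x)=2\t_1^*W(x)^{-1}\sum_{d_s\leq x}W(d_s)\t_2P_sR ,
\end{equation}
where $d_s$ are the eigenvalues of $D$, $P_s$ are its spectral projectors, and
$W$ is a block of a product of matrix exponentials. No Lyapunov equations are
involved. When they are solvable, the formula of \cite{FKS} reduces to
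\eqref{short} by a telescoping sum. The other results of \cite{FKS}, on general
Weyl functions and on the kernel of $S_l^{-1}$, are not needed and are not
reproved here.

The tools have well-known sources. The pair of equations just mentioned is a
form of the Chandrasekhar-type equations of Kalman filtering, and we derive it
by Kailath's argument \cite{Ka} (see also \cite{BL}), adapted to piecewise
constant coefficients. The passage from a Riccati equation to a linear
Hamiltonian system is classical \cite{Re}. The Riccati equation for the Weyl
function is a familiar tool in inverse problems \cite{Si,GS}, and parameter
matrices depending on $x$ are used for $D=0$ in \cite{GKS,FKKS}. Uniqueness is
proved by the standard device of applying Liouville's theorem to a quotient of
fundamental solutions; compare \cite{Be,Yu}. Our contribution is to combine
these tools into a direct proof for the class \eqref{phi}. Everything is proved
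below, and the references serve only for attribution.

Section \ref{prel} contains the definitions and the proof of uniqueness. The
Chandrasekhar-type equations are solved in Section \ref{fact}. In Section
\ref{isp} we prove \eqref{short} and deduce the theorem of \cite{FKS}.

A prime denotes differentiation in $x$, $\|\cdot\|$ is the operator norm, and
$\sigma$ stands for the spectrum. Potentials are measurable, and two potentials
which agree almost everywhere are identified. Solutions of differential equations
are locally absolutely continuous and satisfy the equations almost everywhere.

\section{Inverse problem. Definitions and uniqueness}\label{prel}

Let $v$ be bounded on each finite interval, and let $u$ be the solution of
\eqref{sys} with $u(0,\la)=I_{2p}$. It is entire in $\la$. We use the
definitions of \cite{FKS}.

\begin{Dn}\label{def}
A $p\times p$ matrix function $\vp$ is a \emph{Weyl function} of \eqref{sys} if,
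for some $M>0$, it is analytic for $\Im\la<-M$ and
\begin{equation}\label{weyl}
\sup_{x\leq l,\ \Im\la<-M}
\left\|e^{ix\la}u(x,\la)\begin{bmatrix}\vp(\la)\\I_p\end{bmatrix}\right\|<\infty
\qquad\text{for every } l<\infty .
\end{equation}
The \emph{inverse spectral problem} (ISP) is to find, for a given $\vp$, a
locally bounded $v$ for which \eqref{weyl} holds.
\end{Dn}

The coefficient in \eqref{sys} has trace zero and $(jV)^*=-jV$. Hence
$\big(u(x,\bar\la)^*u(x,\la)\big)'=0$ and $(u^*u)'=-2(\Im\la)\,u^*ju$, so that
\begin{equation}\label{basic}
\det u=1,\qquad u(x,\la)^{-1}=u(x,\bar\la)^*,\qquad
\|u(x,\la)^{\pm1}\|\leq e^{x|\Im\la|}.
\end{equation}

\begin{Pn}\label{uniq}
ISP has at most one solution.
\end{Pn}

\begin{proof}
Let $v$ and $\wh v$ be two solutions, with fundamental solutions $u$ and $\wh u$.
Choose $M$ so that \eqref{weyl} holds for both. Fix $x$ and put
\[
g(\la)=u(x,\la)\begin{bmatrix}I_p&\vp(\la)\\0&I_p\end{bmatrix}e^{-ix\la j}
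\qquad(\Im\la<-M).
\]
The first block column of $g$ is bounded by \eqref{basic}, and the second by
\eqref{weyl}. Since $\det g=1$, the inverse $g^{-1}$ is bounded as well. The same
is true of the function $\wh g$ built from $\wh u$.

Consider the entire function $G(\la)=\wh u(x,\la)u(x,\la)^{-1}$. For $\Im\la<-M$
we have $G=\wh g g^{-1}$, so $G$ and $G^{-1}$ are bounded there. By
\eqref{basic}, $G(\bar\la)^*=G(\la)^{-1}$, so $G$ is bounded for $\Im\la>M$.
For $|\Im\la|\leq M$ we have $\|G\|\leq e^{2xM}$. By Liouville's theorem, $G$
depends on $x$ only.

Now \eqref{sys} gives
\[
G'=i\la(jG-Gj)+j\wh VG-GjV .
\]
Comparing $\la=0$ with $\la=1$, we get $jG=Gj$. Thus $G$ and $G'$ are block
diagonal, whereas $j\wh VG-GjV$ has zero diagonal blocks. Therefore $G'=0$,
$G\equiv I_{2p}$ and $\wh V=V$.
\end{proof}

\section{Riccati equation and factorization}\label{fact}

From now on $\vp$ has the form \eqref{phi}, with arbitrary $\b,\t_1,\t_2$,
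unitary $R$, and
\begin{equation}\label{D}
D=\diag\{d_1I_{p_1},\ldots,d_qI_{p_q}\}=\sum_{s=1}^q d_sP_s,
\qquad 0\leq d_1<\dots<d_q ,
\end{equation}
where $P_s$ is the orthogonal projector onto the $s$-th block. Put $d_0=0$,
$d_{q+1}=\infty$, and
\[
\chi_m=\sum_{s=1}^mP_s\quad(0\leq m\leq q),\qquad
\chi(x)=\sum_{d_s\leq x}P_s .
\]
The index $s$ always runs over $1,\ldots,q$, and empty sums are zero. Thus
$\chi(x)=\chi_m$ for $d_m\leq x<d_{m+1}$.

Introduce the $2n\times2n$ matrices
\begin{equation}\label{H}
H_m=2\begin{bmatrix}i\b&\t_2\chi_m\t_2^*\\ \t_1\t_1^*&i\b^*\end{bmatrix}
\qquad(0\leq m\leq q).
\end{equation}
Define continuous $n\times n$ matrix functions $W$ and $Y$, successively on the
intervals $d_m\leq x\leq d_{m+1}$, by $W(0)=I_n$, $Y(0)=0$ and
\begin{equation}\label{W}
\begin{bmatrix}W(x)&-Y(x)\end{bmatrix}
=\begin{bmatrix}W(d_m)&-Y(d_m)\end{bmatrix}e^{-(x-d_m)H_m}.
\end{equation}
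In other words,
\begin{equation}\label{WY}
W'=-2iW\b+2Y\t_1\t_1^*,\qquad Y'=2W\t_2\chi\t_2^*-2iY\b^* .
\end{equation}

\begin{La}\label{inv}
For all $x\geq0$ the matrix $W(x)$ is invertible, and
$\Pi(x):=W(x)^{-1}Y(x)$ is self-adjoint.
\end{La}

\begin{proof}
When $YW^*$ is differentiated using \eqref{WY}, the terms with $\b^*$ cancel.
Hence
\begin{equation}\label{pos}
Y(l)W(l)^*=2\int_0^l\big(W\t_2\chi\t_2^*W^*+Y\t_1\t_1^*Y^*\big)\,dx .
\end{equation}
Let $fW(l)=0$ for a row vector $f$. Both terms of the integrand are nonnegative,
so \eqref{pos} gives $fY\t_1=0$ on $[0,l]$. The first equation in \eqref{WY} then
gives $fW(l)=fe^{-2il\b}$, and so $f=0$. Finally, $YW^*$ is self-adjoint by
\eqref{pos}, and $\Pi=W^{-1}(YW^*)(W^{-1})^*$.
\end{proof}

We can now define the matrices which replace $\b$ and $\t_2$ at the point $x$:
\begin{equation}\label{gb}
\g(x)=\b+i\Pi(x)\t_1\t_1^*,\qquad
b(x)=W(x)^{-1}\sum_{s=1}^qW\big(\min\{x,d_s\}\big)\t_2P_s .
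\end{equation}
They are continuous and piecewise smooth on $[0,\infty)$, with $\g(0)=\b$ and
$b(0)=\t_2$.

\begin{Pn}\label{chandra}
The functions \eqref{gb} satisfy
\begin{equation}\label{ch}
b'=2i\g b\chi,\qquad \g'=2i\,b\chi b^*\t_1\t_1^* .
\end{equation}
\end{Pn}

\begin{proof}
By \eqref{WY} we have $W'=-2iW\g$, that is, $(W^{-1})'=2i\g W^{-1}$. The function
$bP_s$ is constant for $x\leq d_s$ and equals $W^{-1}W(d_s)\t_2P_s$ for
$x\geq d_s$. This proves the first equation.

It also follows from \eqref{WY} that $\Pi$ solves the Riccati equation
\begin{equation}\label{ric}
\Pi'=2i(\b\Pi-\Pi\b^*)-2\Pi\t_1\t_1^*\Pi+2\t_2\chi\t_2^*,\qquad \Pi(0)=0 .
\end{equation}
Between the points $d_s$ we may differentiate \eqref{ric}. As $\Pi=\Pi^*$, the
result is $\Pi''=2i(\g\Pi'-\Pi'\g^*)$, and therefore $(W\Pi'W^*)'=0$. Moreover,
\eqref{ric} shows that $\Pi'(+0)=2\t_2\chi(0)\t_2^*$ and that $\Pi'$ jumps by
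$2\t_2P_s\t_2^*$ at each $d_s>0$. Adding up the jumps, we obtain
\[
W\Pi'W^*=2\sum_{d_s\leq x}W(d_s)\t_2P_s\t_2^*W(d_s)^*=2Wb\chi b^*W^* .
\]
Thus $\Pi'=2b\chi b^*$, and the second equation follows.
\end{proof}

\section{ISP and explicit formulas for the potential}\label{isp}

\begin{Tm}\label{first}
Let $\vp$ be given by \eqref{phi}, with $D$ as in \eqref{D} and $R$ unitary.
Then ISP has exactly one solution. It is given by \eqref{short}, with $W$
defined in \eqref{W}.
\end{Tm}

\begin{proof}
Formula \eqref{short} says that $v=2\t_1^*b\chi R$, so $v$ is locally bounded.
Choose $M>0$ with $\sigma(\b)\subset\{\la:\Im\la>-M\}$. Then $\vp$ is analytic
and bounded for $\Im\la<-M$. In view of Proposition \ref{uniq}, we need only check
\eqref{weyl}.

Fix $l$ and put $\rho=1+\max_{x\leq l}\|\g(x)\|$. For $|\la|\leq\rho$ the
expression in \eqref{weyl} is bounded by \eqref{basic}. So let $|\la|>\rho$,
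$\Im\la<-M$ and $0\leq x\leq l$. The matrix function
\[
E(x,\la)=\sum_{s=1}^qe^{-2i\la\max\{d_s-x,\,0\}}P_s
\]
satisfies
\[
E(0,\la)=e^{-2i\la D},\quad E'=2i\la(I_p-\chi)E,\quad
E\chi=\chi E=\chi,\quad \|E\|\leq1 .
\]
Put
\[
c=bER,\qquad r=(\la I_n-\g)^{-1},\qquad \Phi=i\t_1^*rc .
\]
Then $\Phi(0,\la)=\vp(\la)$. Since $\|r\|\leq1$, we have
$\|\Phi\|\leq C:=\|\t_1\|\max_{x\leq l}\|b(x)\|$.

As $RR^*=I_p$, we have $cv^*=2b\chi b^*\t_1$. Hence \eqref{ch} gives
\[
\g'=icv^*\t_1^*,\qquad c'=2i\la c-2i(\la I_n-\g)b\chi R .
\]
Together with $r'=r\g'r$, these equalities yield
\begin{equation}\label{ricPhi}
\Phi'=i\t_1^*r\g'rc+i\t_1^*rc'=\Phi v^*\Phi+2i\la\Phi+v .
\end{equation}
Let $z$ be the solution of the linear equation $z'=-v^*\Phi z$, $z(0)=I_p$. By
\eqref{ricPhi}, $(\Phi z)'=2i\la\Phi z+vz$. Therefore the two sides of
\[
e^{ix\la}u(x,\la)\begin{bmatrix}\vp(\la)\\I_p\end{bmatrix}
=\begin{bmatrix}\Phi(x,\la)\\I_p\end{bmatrix}z(x,\la)
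\]
both solve $y'=(i\la I_{2p}+i\la j+jV)y$. They agree at $x=0$, and so they are
equal. By Gronwall's inequality, the norm of the right-hand side is at most
$(1+C)\exp\big(C\int_0^l\|v(t)\|\,dt\big)$. This bound does not depend on $x$ or
$\la$, which proves \eqref{weyl}.
\end{proof}

\begin{Rk}
For $D=0$ and $R=I_p$, formula \eqref{short} becomes $v=2\t_1^*W^{-1}\t_2$, where
$W(x)$ is the upper left block of $e^{-xH_1}$. A formula of this shape is given
in \cite{GKS} and \cite[Proposition 2.8]{FKKS}, in terms of parameter matrices
found from an algebraic Riccati equation. Here any realization of $\vp$ can be
used as it stands.
\end{Rk}

It remains to write $v$ in the form given in \cite{FKS}. We recall the notation
of that paper, where our $d_s$ is denoted by $\wt d_s$. Put
\[
\nu=\sum_{s=1}^qe^{-2id_s\b}\t_2P_s,\qquad
k(x)=2\t_1^*e^{2ix\b}\nu\chi(x)R,\qquad
\G=\begin{bmatrix}I_n\\0\end{bmatrix}.
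\]
Suppose that there are matrices $X_s=X_s^*$ such that
\begin{equation}\label{lyap}
i(\b X_s-X_s\b^*)=\nu P_s\nu^*\qquad(1\leq s\leq q).
\end{equation}
For $0\leq m\leq q$ define
\begin{gather*}
Z_m=\sum_{s=1}^mX_s,\qquad
\wt Z_m=\sum_{s=1}^me^{2id_s\b}X_se^{-2id_s\b^*},\\
\cA=2i\begin{bmatrix}\b&0\\0&\b^*\end{bmatrix},\qquad
\cA_m^\times=\cA+2\begin{bmatrix}\wt Z_m\\I_n\end{bmatrix}\t_1\t_1^*
\begin{bmatrix}I_n&-\wt Z_m\end{bmatrix},\\
\Om_m=\begin{bmatrix}I_n&-Z_m\\0&I_n\end{bmatrix},\qquad
\Xi_m=\Om_me^{-d_m\cA}e^{d_m\cA_m^\times}.
\end{gather*}
A continuous invertible matrix function $U$, with $n\times n$ blocks $U_{11}$,
$U_{12}$, $U_{21}$, $U_{22}$, is determined by $U(0)=I_{2n}$ and
\begin{equation}\label{U}
U(x)=\Om_me^{-x\cA}e^{x\cA_m^\times}\Xi_m^{-1}U(d_m)\qquad
(d_m\leq x\leq d_{m+1}).
\end{equation}
For $d_N<l<d_{N+1}$, where $0\leq N\leq q$, put $\wh d_m=d_m$ $(m\leq N)$,
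$\wh d_{N+1}=l$, and
\begin{gather*}
\wt F(l)=\sqrt2\,\t_1^*\begin{bmatrix}I_n&-\wt Z_N\end{bmatrix}
e^{l\cA_N^\times}\Xi_N^{-1}U(d_N),\\
P^\times=\begin{bmatrix}0&0\\U_{22}(l)^{-1}U_{21}(l)&I_n\end{bmatrix}.
\end{gather*}

\begin{Tm}[{\cite[Theorem 4.9]{FKS}}]\label{main}
Under the hypotheses of Theorem \ref{first}, assume that \eqref{lyap} holds.
Then $U_{22}(l)$ is invertible, and the unique solution of ISP is
\begin{align}\label{long}
v(l)={}&k(l)+\wt F(l)(I_{2n}-P^\times)\sum_{m=1}^N\sqrt2\,U(\wh d_m)^{-1}\Xi_m\\
&\times\Big(e^{-\wh d_m\cA_m^\times}e^{\wh d_m\cA}
-e^{-\wh d_{m+1}\cA_m^\times}e^{\wh d_{m+1}\cA}\Big)\G\nu\chi_mR .\nonumber
\end{align}
\end{Tm}

\begin{proof}
By Theorem \ref{first}, it suffices to reduce \eqref{long} to \eqref{short}.

First we express $W$ through $U$. Since $e^{2id_s\b}\nu P_s=\t_2P_s$, equations
\eqref{lyap} give $i(\b\wt Z_m-\wt Z_m\b^*)=\t_2\chi_m\t_2^*$. Block
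multiplication now shows that
\[
L_m\cA_m^\times L_m^{-1}=H_m,\qquad\text{where}\quad
L_m=\begin{bmatrix}I_n&-\wt Z_m\\0&I_n\end{bmatrix}.
\]
For $d_m\leq x\leq d_{m+1}$ put
\[
T(x)=L_me^{x\cA}\Om_m^{-1}
=\begin{bmatrix}e^{2ix\b}&e^{2ix\b}Z_m-\wt Z_me^{2ix\b^*}\\
0&e^{2ix\b^*}\end{bmatrix}.
\]
At $x=d_m$ the two terms containing $X_m$ cancel, so $T$ is continuous, and
$T(0)=I_{2n}$. By \eqref{U},
\begin{equation}\label{TU}
T(x)U(x)=L_me^{x\cA_m^\times}\Xi_m^{-1}U(d_m),
\end{equation}
whence $(TU)'=H_mTU$. Comparing with \eqref{W}, we see that the product
$\begin{bmatrix}W&-Y\end{bmatrix}TU$ is constant, and so it equals $\G^*$.
Consequently,
\begin{equation}\label{w}
w(x):=\G^*U(x)^{-1}\G=\begin{bmatrix}W(x)&-Y(x)\end{bmatrix}T(x)\G
=W(x)e^{2ix\b}.
\end{equation}

Next we simplify the factors in \eqref{long}. The upper left block $w$ of
$U^{-1}$ is invertible by Lemma \ref{inv}. Hence, by the Schur complement
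formula, $U_{22}$ is invertible and $U_{11}-U_{12}U_{22}^{-1}U_{21}=w^{-1}$.
This means that $U(l)(I_{2n}-P^\times)=\G w(l)^{-1}\G^*$. By \eqref{TU} we have
$\wt F(l)=\sqrt2\,\t_1^*\G^*T(l)U(l)$, and therefore
\[
\wt F(l)(I_{2n}-P^\times)=\sqrt2\,\t_1^*e^{2il\b}w(l)^{-1}\G^*
=\sqrt2\,\t_1^*W(l)^{-1}\G^* .
\]
Also, \eqref{U} and $\Om_m\G=\G$ give, for $d_m\leq x\leq d_{m+1}$,
\[
\G^*U(d_m)^{-1}\Xi_me^{-x\cA_m^\times}e^{x\cA}\G=\G^*U(x)^{-1}\Om_m\G=w(x).
\]
Thus the right-hand side of \eqref{long} equals
\begin{align*}
&k(l)+2\t_1^*W(l)^{-1}\sum_{m=1}^N\big(w(\wh d_m)-w(\wh d_{m+1})\big)\nu\chi_mR\\
&\qquad=k(l)+2\t_1^*W(l)^{-1}\sum_{s=1}^N\big(w(d_s)-w(l)\big)\nu P_sR .
\end{align*}
By \eqref{w}, the terms with $w(l)$ add up to $-k(l)$, and
$w(d_s)\nu P_s=W(d_s)\t_2P_s$. What remains is \eqref{short}.
\end{proof}

\begin{Rk}
Assumption \eqref{lyap} can fail in the simplest examples. Take $n=p=1$, $\b=0$,
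$\t_1=\t_2=R=1$ and $D=d\geq0$, so that $\vp(\la)=i\la^{-1}e^{-2i\la d}$. Then
\eqref{lyap} reads $0=1$. Theorem \ref{first} still applies, and it gives
$v(x)=0$ for $x<d$ and $v(x)=2/\cosh\big(2(x-d)\big)$ for $x\geq d$.
\end{Rk}

\end{document}
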